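# Speed and Efficiency of Plasmonic Single-Photon Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the efficiency $\eta$ of a plasmonic photon source must fall as its emission rate is enhanced by a factor $F$. For a metal with loss angle $\delta$, we derive from the full Maxwell equations that no shape decays more slowly than $\eta\sim F^{-\sin(\delta/2)/3}$. A spiral structure attains this exponent in the limit of large permittivity contrast. At fixed efficiency, the largest possible enhancement is exponential in $1/\delta$, whereas for a paraboloidal nanotip it is cubic. As an example, an exactly solvable sphere of fine silver needles emits into a single spatial mode with $\eta>95\%$ up to $F\approx10^5$.

---

Quantum networks need sources that deliver single photons both quickly and with near certainty. Metals offer speed, because surface plasmons confine light far below its wavelength. Chang, Sørensen, Hemmer and Lukin showed that this need not cost much efficiency: emission can be captured by a nanowire or nanotip and handed to a dielectric waveguide with a probability above 95% [1]. Emission into wire plasmons was soon observed [2], and gap and metal–dielectric antennas have since improved the balance between rate and absorption [3–5]. A recent silver design, for example, gives enhancements of 1670 at 93% efficiency and 5281 at 87% [6]. Limits have been derived for single resonances [7] and, from energy conservation, for arbitrary shapes [5,8,9]. The latter allow the radiated power to grow as $d^{-3}$ with the emitter–metal distance $d$, so they do not exclude an arbitrarily fast source of fixed efficiency.

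Here we show that such a source does not exist, and we find the law that relates speed to efficiency. Let $F=\Gamma_{\rm total}/\Gamma_0$ be the decay rate relative to that in the uniform host, and let $\eta$ be the probability that the photon escapes absorption. Write the ratio of the metal and host permittivities as $\epsilon=\epsilon_2/\epsilon_1=-|\epsilon|e^{-i\delta}$, with $0<\delta<\pi/2$. Over all ways of arranging the metal in a fixed bounded region, we prove that

$$
\sigma\equiv\liminf_{F\to\infty}\frac{\ln(1/\eta)}{\ln F}\ \ge\ \frac13\sin\frac\delta2,
\qquad
\lim_{|\epsilon|\to\infty}\sigma=\frac13\sin\frac\delta2 .
\tag{1}
$$

For fixed $|\epsilon|>2$ and $\delta\to0$, the largest enhancement available at efficiency at least $\eta$, where $0<\eta<1$, obeys

$$
[c_0-o(1)]\,\frac{\ln(1/\eta)}{\delta}\ \le\ \ln F_{\max}\ \le\ [6+o(1)]\,\frac{\ln(1/\eta)}{\delta},
\tag{2}
$$

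with $c_0>0$. The limits hold in any fixed lossless surroundings, and the constructions use a uniform host. We begin with a solvable geometry that gives the lower bound in Eq. (2). We then treat arbitrary shapes, and finally an optimized geometry that saturates Eq. (1).

As in Ref. [1], the materials are local and the emitter is a point dipole. Numerical values use the parameters of that work: silver at $\lambda_0=1\,\mu$m, with $\epsilon_2=-50+0.6i$ and $\epsilon_1=2$, so that $\delta=0.012$. Lengths are in units of $1/k_1=\lambda_0/2\pi\sqrt{\epsilon_1}$, here 112.5 nm.

Decay rates follow from the classical field of a unit dipole $\mathbf p$ at the origin [10]. Fix a bounded region $\Omega$ around the origin which, together with a margin around it, consists of host material. Outside the margin there may be any fixed lossless, reciprocal structure, such as a waveguide. The Green tensor of this background is symmetric, and on $\Omega$ it has the form

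$$
G=G_0+G_1,\qquad G_0=\nabla\nabla\frac1{4\pi|\mathbf r-\mathbf r'|},\qquad |G_1|\le\frac{C}{|\mathbf r-\mathbf r'|}.
$$

The operator $-G_0$ is the orthogonal projection onto gradients, so $G$ is bounded on $L^2(\Omega)$. The kernel $\mathrm{Im}\,G$ is smooth and positive semidefinite. Throughout, $C$ denotes constants that do not depend on the shape of the metal.

Now fill any set $M\subset\Omega$, at a nonzero distance $d$ from the emitter, with a material of relative permittivity $z$, where $\mathrm{Im}\,z>0$. The physical case is $z=\epsilon$. An incident field induces a polarization obeying $(\chi^{-1}-G)\mathbf P=\mathbf E_{\rm inc}$ on $M$, with $\chi=z-1$. The imaginary part of this operator is at most $-\mathrm{Im}\,z/|\chi|^2$. The solution is therefore unique and analytic in $z$, and it satisfies the bound of Miller *et al.* [8],

$$
\|\mathbf P\|\le\frac{|\chi|^2}{\mathrm{Im}\,z}\,\|\mathbf E_{\rm inc}\|_M ,
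\tag{3}
$$

where norms are $L^2$ unless marked otherwise. For emission, $\mathbf E_{\rm inc}=G\mathbf p$ and the total source is $\mathbf J=\mathbf p\,\delta^{(3)}(\mathbf r)+\mathbf P$. The escaping and total rates are

$$
F_{\rm out}(z)=6\pi\langle\mathbf J,\mathrm{Im}\,G\,\mathbf J\rangle,\qquad
F(z)=\mathrm{Im}\,g(z)=F_{\rm out}(z)+6\pi\frac{\mathrm{Im}\,z}{|\chi|^2}\|\mathbf P\|^2,
\tag{4}
$$

where $g(z)=6\pi\,\mathbf p^*\!\cdot[\,i\,\mathrm{Im}\,G(0,0)\mathbf p+(G\mathbf P)(0)]$. Without an argument these quantities refer to $z=\epsilon$, and $\eta=F_{\rm out}/F$. Equation (3) gives the known limit $F\le Cd^{-3}$ for $d\le1$.

Both of our constructions are fine mixtures of metal and host, for which we use a standard result of homogenization theory [11,12]. Suppose that a piecewise continuous tensor $T(\mathbf r)$ is, at each point, the effective permittivity of a possibly hierarchical composite of the two materials. Then there are ordinary metal bodies, with permittivities $\epsilon_n(\mathbf r)$, such that weak limits $\mathbf E,\mathbf D$ of $\mathbf E_n,\epsilon_n\mathbf E_n$ obey $\mathbf D=T\mathbf E$ whenever $\nabla\times\mathbf E_n$ and $\nabla\cdot(\epsilon_n\mathbf E_n)$ stay bounded in $L^2$. The positivity required by this theorem holds after all permittivities are multiplied by $e^{-i(\pi-\delta)/2}$.

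By Eq. (3) the polarizations of these bodies are bounded, so they converge weakly to the unique solution for $T$. Since $g$ and $F_{\rm out}$ involve only smooth kernels, they converge too. Values of $F$ and $\eta$ calculated for $T$ are thus approached arbitrarily closely by structures made only of metal and host.

We first place the emitter at the center of a shell $d<r<R$ of radial metal needles, with filling fraction $f$. For the coated-cylinder arrangement, the radial and tangential permittivities are exactly [12]

$$
\epsilon_r=1-f+f\epsilon,\qquad
\epsilon_t=\frac{(1+f)\epsilon+1-f}{(1-f)\epsilon+1+f}.
\tag{5}
$$

Such media are familiar from the hyperlens [13]. Waves that oscillate in $\ln r$ are known in them and on conical tips [14], and self-similar concentration of plasmons goes back to Ref. [15].

By symmetry, only the electric dipole wave is excited, so no power is lost to higher multipoles. With $H_\varphi=u(r)\sin\theta/r$, Maxwell's equations in the shell reduce to

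$$
u''+\Big(\epsilon_t+\frac{\tau^2+1/4}{r^2}\Big)u=0,\qquad
\tau^2=-\frac{2\epsilon_t}{\epsilon_r}-\frac14 .
\tag{6}
$$

Taking $\mathrm{Im}\,\tau>0$, the solution is $u=u_++\varrho\,u_-$, where

$$
u_\pm=\Big(\frac rR\Big)^{1/2\pm i\tau}\sum_{j\ge0}\frac{(-\epsilon_tr^2/4)^j}{j!\,(1\pm i\tau)_j}
\tag{7}
$$

and $(x)_j$ is the rising factorial. Both $u$ and $y=ru'/\epsilon_tu$ are continuous at the interfaces. Matching to an outgoing wave fixes $\varrho$ through $y(R)=(iR^3-1)/(1+R^2)$.

The power crossing radius $r$ is proportional to $|u|^2\,\mathrm{Im}\,y/r$. In the core, the field of the unit dipole is $rh_1^{(1)}(r)$ plus a multiple of $u_0=rj_1(r)$, and these two functions have a Wronskian of modulus one. It follows that

$$
F=\frac{d\;\mathrm{Im}\,y(d)}{|u_0(d)y(d)-d\,u_0'(d)|^2},\qquad
\eta=\frac{d\,|u(R)|^2\,\mathrm{Im}\,y(R)}{R\,|u(d)|^2\,\mathrm{Im}\,y(d)} .
\tag{8}
$$

These expressions include retardation and all absorption. For $d\ll1$, put $\zeta=\varrho\,(d/R)^{-2i\tau}$. Then $y(d)\simeq[\tfrac12+i\tau(1-\zeta)/(1+\zeta)]/\epsilon_t$, and

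$$
F\simeq\frac{9\,\mathrm{Im}\,y(d)}{d^3\,|2-y(d)|^2},\qquad
\eta\simeq\frac{R^3|u(R)|^2}{1+R^2}\,\frac{(d/R)^{2\,\mathrm{Im}\,\tau}}{|1+\zeta|^2\,\mathrm{Im}\,y(d)} .
\tag{9}
$$

The relative correction to $F$ is $O(d^2)$. That to $\eta$ is $O(\delta d^2)$, because the power is conserved when $\delta=0$.

For silver we choose $f=0.4$ and $R=1.25$ (141 nm). Then $\epsilon_r=-9.4+0.12i$, $\epsilon_t=2.52938+0.00259i$ and $\tau=0.53677+0.006913i$. Summing Eq. (7) through $j=6$ gives $\varrho=0.09364+0.09779i$ and $|u(R)|^2=0.27568$. Substitution in Eq. (9) yields the following values.

| $d$ | Core radius | $F$ | $\eta$ |
|---|---|---|---|
| 0.1 | 11 nm | $7\times10^2$ | 97.5% |
| 0.05 | 5.6 nm | $4.7\times10^3$ | 96.7% |
| 0.025 | 2.8 nm | $3.2\times10^4$ | 95.8% |
| 0.016 | 1.8 nm | $1.1\times10^5$ | 95.1% |

The efficiency falls so slowly because the plasmon wavelength grows in proportion to $r$. Shrinking the core by a factor $e$ multiplies the rate by about $e^3$, but adds only $\mathrm{Re}\,\tau\approx0.54$ radians of lossy propagation. In particular, $\sigma\le\frac23\mathrm{Im}\,\tau$.

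A paraboloidal tip with curvature parameter $v$ behaves differently. In the quasi-static, eikonal treatment of Ref. [1], its plasmon emission rate is at most of order $v^{-3}$, and the plasmon wave number at local radius $\rho$ is $C_{-1}/\rho$, with $\mathrm{Im}\,C_{-1}\propto\delta$. The plasmon then survives to radius $R$ with probability $\exp(-4R\,\mathrm{Im}\,C_{-1}/v)$. Its efficiency thus decays exponentially in $\delta F^{1/3}$, and a fixed efficiency allows only $F\sim\delta^{-3}$.

To find the corresponding scaling for the needles, let $\delta\to0$ with $\gamma=2\,\mathrm{Im}\,\tau\,\ln(R/d)$ fixed. For any $|\epsilon|>2$, a fraction $f$ slightly above $1/(|\epsilon|+1)$ makes $\epsilon_t$ and $\tau$ positive at $\delta=0$, so that $\mathrm{Im}\,\tau=O(\delta)$. Positivity of the radiated power gives $|\varrho|<1$. Equation (9) then shows that $Fd^3$ stays between positive constants, while

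$$
\eta\to\frac{1-|\varrho|^2}{e^{\gamma}-|\varrho|^2e^{-\gamma}}
=\frac1{\cosh\gamma+\kappa\sinh\gamma}\ \ge\ e^{-\kappa\gamma},
\qquad \kappa=\frac{1+|\varrho|^2}{1-|\varrho|^2}.
\tag{10}
$$

This proves the lower bound in Eq. (2), with $c_0=\lim 3\delta/(2\kappa\,\mathrm{Im}\,\tau)$. For $|\epsilon|=25$ and the geometry above, $2\,\mathrm{Im}\,\tau/\delta\to1.15$ and $\kappa\to1.035$, so $c_0\approx2.5$.

We now show that no shape avoids a power-law loss. The idea is to run the source backwards. A fast, efficient source would focus an incoming wave onto the emitter, which requires a large electrostatic potential in a small region. We show that absorption limits how sharply the potential can be concentrated.

First, the rate itself supplies a length. Assume $F\ge2$ and define $a=(\delta/F)^{1/3}<1$. On $M$ we have $G\mathbf p=(\chi^{-1}-G)\mathbf P$, so Eq. (4) gives $\|G\mathbf p\|_M^2\le CF/\delta$. Since $|G_0\mathbf p|\ge1/4\pi r^3$ and $G_1\mathbf p$ is square integrable,

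$$
\int_M r^{-6}\,d^3r\le Ca^{-3}.
\tag{11}
$$

Here $C$ depends on $|\epsilon|$ but not on $\delta$.

Next, define the time-reversed output wave and its overlap with the source,

$$
\tilde{\mathbf E}_{\rm inc}=\frac{6\pi\,\mathrm{Im}\,G\,\mathbf J(\epsilon)^*}{\sqrt{F_{\rm out}}},\qquad
\alpha(z)=\int\tilde{\mathbf E}_{\rm inc}\cdot\mathbf J(z)\,d^3r .
$$

By construction $\alpha(\epsilon)^2=\eta F$. The Cauchy–Schwarz inequality for the kernel $\mathrm{Im}\,G$ gives $|\alpha(z)|^2\le F(z)$, and also $|\tilde{\mathbf E}_{\rm inc}|\le C$ on $\Omega$. By the symmetry of $G$, $\alpha(z)=\mathbf p\cdot\tilde{\mathbf E}(0)$, where $\tilde{\mathbf E}$ is the total field when $\tilde{\mathbf E}_{\rm inc}$ illuminates the body of permittivity $z$.

Fix $0<\vartheta\le\pi/2$ and $0<s<\sin(\vartheta/2)$, and let $z$ lie on the ray $\arg z=\pi-\vartheta$. We write $\lesssim$ for inequality up to a factor $C(|z|+|z|^{-1})^m$, where $C$ and $m$ depend only on $\vartheta$, $s$, $|\epsilon|$, $\Omega$ and the surroundings. Equation (3) gives $\|\tilde{\mathbf P}\|\lesssim1$ for the induced polarization.

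Split the field as $\tilde{\mathbf E}=\mathbf W-\nabla\Phi$, with $\mathbf W=\tilde{\mathbf E}_{\rm inc}+G_1\tilde{\mathbf P}$ and $-\nabla\Phi=G_0\tilde{\mathbf P}$. Then $|\mathbf W|\lesssim1$ on $\Omega$. Over all space $\|\nabla\Phi\|\lesssim1$, and so $\|\Phi\|_{L^6}\lesssim1$ by the Sobolev inequality. Let $\epsilon_z(\mathbf r)$ equal $z$ on $M$ and 1 elsewhere. Since $\nabla^2\Phi=\nabla\cdot\tilde{\mathbf P}$, we have the exact equation

$$
\nabla\cdot(\epsilon_z\nabla\Phi)=\nabla\cdot[(\epsilon_z-1)\mathbf W].
\tag{12}
$$

Multiplying Eq. (12) by $\Phi^*$ would give only an energy balance. We use instead the nonlinear multiplier from the theory of $L^p$-dissipative, or $p$-elliptic, operators [16]. Put

$$
q=\frac{2s}{1-s}<5,\qquad \Phi_N=\min(|\Phi|,N),\qquad \Psi=\Phi_N^q\,\Phi .
$$

Where $0<|\Phi|<N$, write $\nabla\Phi=(\Phi/|\Phi|)\mathbf Z$, so that $\nabla|\Phi|=\mathrm{Re}\,\mathbf Z$. Differentiation gives

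$$
\nabla\Phi\cdot\nabla\Psi^*=(1+q/2)\,|\Phi|^q\,\big(|\mathbf Z|^2+s\,\mathbf Z\cdot\mathbf Z\big).
$$

Where $|\Phi|>N$, the left side equals $N^q|\nabla\Phi|^2$. In both materials, $e^{-i(\pi-\vartheta)/2}\epsilon_z$ has real part $|\epsilon_z|\sin(\vartheta/2)$. Hence, almost everywhere,

$$
\mathrm{Re}\big[e^{-i(\pi-\vartheta)/2}\epsilon_z\nabla\Phi\cdot\nabla\Psi^*\big]
\ \ge\ |\epsilon_z|\big(\sin\tfrac\vartheta2-s\big)\,\Phi_N^q\,|\nabla\Phi|^2 .
\tag{13}
$$

Let $I=\int\Phi_N^q|\nabla\Phi|^2$, which is finite. We integrate Eq. (12) against $\Psi^*$ and use Eq. (13) together with $|\nabla\Psi|\le(1+q)\Phi_N^q|\nabla\Phi|$. This gives

$$
I\lesssim I^{1/2}\Big(\int_M|\Phi|^q\Big)^{1/2}\lesssim I^{1/2},
$$

where the last step uses $q<6$. Thus $I\lesssim1$. Applying the Sobolev inequality to $\Phi_N^{1+q/2}$ and letting $N\to\infty$, we obtain

$$
\|\Phi\|_{L^{6/(1-s)}}\lesssim1 .
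\tag{14}
$$

This improvement on the exponent 6 limits the energy near the emitter. Let $B_a$ be the ball $r<a$. Take a cutoff $\xi$ that equals 1 on $B_a$, vanishes outside $B_{2a}$, and has $|\nabla\xi|\le1/a$. Integrating Eq. (12) against $\xi^2\Phi^*$ with the same phase factor, and then using Hölder's inequality and Eq. (14), gives

$$
\int_{B_a}|\nabla\Phi|^2\ \lesssim\ a^{-2}\int_{B_{2a}}|\Phi|^2+a^3\ \lesssim\ a^{s}.
\tag{15}
$$

The part $\tilde{\mathbf P}_{\rm in}$ of the polarization inside $B_a$ therefore has $\|\tilde{\mathbf P}_{\rm in}\|\lesssim a^{s/2}$. By Eq. (11) and the Cauchy–Schwarz inequality, its electrostatic field at the origin is $\lesssim a^{(s-3)/2}$. The electrostatic field of the remaining polarization is harmonic in $B_a$, with norm there at most $\|\nabla\Phi\|_{B_a}+\|\tilde{\mathbf P}_{\rm in}\|$. By the mean value theorem, its value at the origin obeys the same bound. Adding the bounded field $\mathbf W$, we conclude that

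$$
|\alpha(z)|^2\lesssim a^{s-3}.
\tag{16}
$$

Choosing $\vartheta=\delta$ and $z=\epsilon$ now yields

$$
\eta\le C\,F^{-s/3}\qquad\text{for every } 0<s<\sin(\delta/2),
\tag{17}
$$

which is the inequality in Eq. (1). Equation (11) also holds with $a=d$ when $d\le1$, so the same argument gives $F_{\rm out}\le Cd^{\,s-3}$. The $d^{-3}$ growth of radiated power allowed by Refs. [5,8,9] therefore cannot be sustained as $d\to0$.

The constant in Eq. (17) depends on $\delta$, and any prefactor above one hides the limit when $\eta$ is close to unity. To control it we exploit analyticity in the permittivity, a tool borrowed from the theory of composites [12,17]. Consider

$$
t(z)=\frac{2\sqrt F\,\alpha(z)}{g(z)-g(\epsilon)^*}.
$$

The denominator has modulus at least $F(z)+F$. Hence $t$ is analytic with $|t|\le1$ in the upper half plane, and $|t(\epsilon)|^2=\eta$. On the ray $\arg z=\pi-\vartheta$, Eq. (16) gives $|t|^2\le4|\alpha|^2/F\lesssim\delta^{-1}F^{-s/3}$.

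Keep $\vartheta$ and $s$ fixed, and take $\delta\le\vartheta/2$. In the sector $\pi-\vartheta<\arg z<\pi$, the nonpositive subharmonic function $\ln|t|^2$ is bounded by the Poisson integral of its values on that ray. Seen from $\epsilon$, the Poisson kernel in the variable $\ell=\ln|z/\epsilon|$ is

$$
\frac1{2\vartheta}\,\frac{\sin(\pi\delta/\vartheta)}{\cosh(\pi\ell/\vartheta)+\cos(\pi\delta/\vartheta)} .
$$

Its total weight is $\delta/\vartheta$. Its integral against $|\ell|$ is $O(\delta)$, which accounts for the powers of $|z|$ hidden in $\lesssim$. Therefore

$$
\eta\le\Big(\frac{C}{\delta}\,F^{-s/3}\Big)^{\delta/\vartheta},
\tag{18}
$$

with $C$ independent of $\delta$. At fixed $\eta$ this gives $\limsup_{\delta\to0}\delta\ln F_{\max}\le(3\vartheta/s)\ln(1/\eta)$. The ratio $\vartheta/s$ can be taken arbitrarily close to 2, which completes the proof of Eq. (2).

For silver, the needle sphere and Eq. (17) give $0.0020\lesssim\sigma\lesssim0.0046$. At high contrast the gap can be closed by a better geometry. Equation (13) is tight only when the potential changes in both modulus and phase along the current, with opposite relative signs in the metal and the dielectric. This suggests inductive and capacitive paths that wind around an axis in opposite senses. We accordingly fill the shell $d<r<R$ with

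$$
T=\Lambda\big[\,b\,\mathbb 1+A_+\mathbf v_+\mathbf v_++A_-\mathbf v_-\mathbf v_-\big],\qquad
\mathbf v_\pm=\hat{\mathbf r}\pm c\sin\theta\,\hat{\boldsymbol\varphi},
\tag{19}
$$

where $\Lambda=|\epsilon|^{1/2}$ and $c=\frac12\cos(\delta/2)$. Let $\Sigma$ be the open sector $0<\arg w<\pi-\delta$. We first choose $A_\pm\in\Sigma$ close to $A_+=-e^{-i\delta}$ and $A_-=1$. We then choose a small positive imaginary $b$, and finally a large $|\epsilon|$.

This tensor can be built from the metal and the host in three steps, each using an exact mixing formula [12].

(i) Coated spheres with core $w_c$, coating $w_m$ and core fraction $f$ have the isotropic permittivity

$$
h(w_c,w_m,f)=w_m\,\frac{(1+2f)w_c+2(1-f)w_m}{(1-f)w_c+(2+f)w_m}.
$$

The continuous map $(f_1,f_2)\mapsto h(h(\epsilon,1,f_1),\epsilon,f_2)$ sends the boundary of the unit square once around the loop formed by the arcs $h(\epsilon,1,f)$ and $h(1,\epsilon,f)$. Every value enclosed by the loop is therefore attained. Both arcs join 1 to $\epsilon$ within the closure of $\Sigma$. Where $|h|$ is of order $\Lambda$, they approach $3/(1-f)$ and $2(1-f)\epsilon/3$, which lie on the two edges of $\Sigma$. For large $|\epsilon|$ we thus obtain every value $\Lambda w$ with $w$ in a given compact subset of $\Sigma$.

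(ii) Coated cylinders with equal amounts of $\Lambda w_c$ and $\Lambda w_m$ have axial permittivity $\Lambda(w_c+w_m)/2$ and transverse permittivity $\Lambda w_m(3w_c+w_m)/(w_c+3w_m)$. We set these equal to $\Lambda(b+2A_\pm|\mathbf v_\pm|^2)$ and $\Lambda b$. For small $b$, the resulting quadratic equation has a solution $w_m\simeq b/3$, $w_c\simeq4A_\pm|\mathbf v_\pm|^2$, and both values lie in $\Sigma$. This realizes the two uniaxial media $\Lambda[b\mathbb 1+2A_\pm\mathbf v_\pm\mathbf v_\pm]$.

(iii) These media share the principal axis $\hat{\boldsymbol\theta}$ and its eigenvalue. Equal layers stacked along $\hat{\boldsymbol\theta}$ therefore give their arithmetic mean, which is Eq. (19).

We take a circular dipole $\mathbf p\propto\hat{\mathbf x}+i\hat{\mathbf y}$ and solve the electrostatic problem first. Since $\mathbf v_\pm\cdot\nabla=r^{-1}(r\partial_r\pm c\,\partial_\varphi)$, the potential $\Phi=r^\nu\sin\theta\,e^{i\varphi}$ satisfies $\nabla\cdot T\nabla\Phi=0$ when

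$$
b(\nu-1)(\nu+2)+\sum_\pm A_\pm(\nu\pm ic)(\nu+1\pm ic)=0 .
\tag{20}
$$

It also has $\mathbf r\cdot T\nabla\Phi=Y\Phi$, with $Y=\Lambda[b\nu+\sum_\pm A_\pm(\nu\pm ic)]$, so the interfaces excite no other multipole. At the limiting values $b=0$, $A_+=-e^{-i\delta}$ and $A_-=1$, and with $s_0=\sin(\delta/2)$, the two solutions are

$$
\begin{aligned}
\nu_1&=-\frac{1+s_0}2, & Y_1&=-i\Lambda e^{-i\delta/2}(1+s_0),\\
\nu_2&=\frac{(1-s_0)(2+s_0)}{2s_0}, & Y_2&=i\Lambda e^{-i\delta/2}(1-s_0).
\end{aligned}
\tag{21}
$$

By continuity, our choice of parameters makes $s'=-1-2\,\mathrm{Re}\,\nu_1$ as close to $s_0$ as desired, while keeping $\mathrm{Re}\,\nu_2>0$ and $\mathrm{Im}\,Y_1<0<\mathrm{Im}\,Y_2$.

The radial part of the potential is $r^{-2}+\beta_0r$ in the core, $\beta_1(r/d)^{\nu_1}+\beta_2(r/R)^{\nu_2}$ in the shell, and $\mathcal Dr^{-2}$ outside. Here $\mathcal D\mathbf p$ is the total dipole moment. Continuity of the potential and the normal displacement requires

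$$
\begin{aligned}
(1-Y_1)\beta_1+(1-Y_2)\beta_2(d/R)^{\nu_2}&=3d^{-2},\\
(2+Y_1)\beta_1(R/d)^{\nu_1}+(2+Y_2)\beta_2&=0 .
\end{aligned}
$$

As $d/R\to0$, these equations give

$$
\mathcal D=\frac{3(Y_2-Y_1)}{(1-Y_1)(2+Y_2)}\Big(\frac Rd\Big)^{2+\nu_1}[1+o(1)].
\tag{22}
$$

Because $2+\mathrm{Re}\,\nu_1>0$, the electrostatic polarization $\mathbf P_0$ also obeys $\int|\mathbf P_0|\,d^3r\le C|\mathcal D|$. The constant is independent of $R$ and of the small ratio $d/R$.

Retardation does not change this scaling. Illuminate the shell with the wave $6\pi\,\mathrm{Im}\,G(\mathbf r,0)\mathbf p^*=\mathbf p^*+O(r^2)$. As before, its overlap $\alpha=\mathbf p\cdot\tilde{\mathbf E}(0)$ with the source satisfies $|\alpha|^2\le F_{\rm out}$. The tensor form of Eq. (3) gives $\|\tilde{\mathbf P}\|\le CR^{3/2}$, so $\mathbf W=\mathbf p^*+O(R^2)$ for $r\le R$, uniformly in $d$. Since $\tilde{\mathbf P}$ is exactly the electrostatic response to $\mathbf W$, reciprocity gives

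$$
\alpha=\mathbf p\cdot\mathbf W(0)+\int\mathbf W\cdot\mathbf P_0\,d^3r=\mathcal D\,[1+O(R^2)].
$$

Now fix a small $R$ and let $d\to0$. Then $F_{\rm out}\ge d^{\,s'-3}/C$, while $F\le Cd^{-3}$. Thus $F\to\infty$ and

$$
\eta\ge F^{-s'/3}/C .
\tag{23}
$$

Since $s'$ can be made arbitrarily close to $\sin(\delta/2)$ for all sufficiently large $|\epsilon|$, this proves the limit in Eq. (1).

For photon generation, the useful property of the needle sphere is that its entire output is one known spatial mode, the outgoing dipole wave. The tabulated efficiencies already include the conversion from plasmon to photon. A deep parabolic mirror can turn this wave into a beam [18]. The losses of such collection optics are not included here, whereas the 95% of Ref. [1] includes transfer to a waveguide. The limits (17) and (18) apply to any fixed lossless collection scheme outside the margin around $\Omega$. An external cavity, for instance, can change their constants but not their exponents.

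These results are statements about local electrodynamics with arbitrarily fine structuring. The tabulated values refer to the fine-needle limit. At the smallest core radii, finite needle size, surface scattering and nonlocal response will matter, so these values should be read as benchmarks for the model rather than predictions for a fabricated device. We have not evaluated the constant in Eq. (18), which fixes the scaling but gives no numerical ceiling at a given $F$. The exact value of $\sigma$ at finite contrast and the best coefficient in Eq. (2) also remain open. Within the model, however, the value of a better metal is clear: as $\delta\to0$, halving the loss multiplies the rate enhancement of a paraboloidal tip by about eight, while it doubles the logarithm of that of a self-similar source.

---

[1] D. E. Chang, A. S. Sørensen, P. R. Hemmer, and M. D. Lukin, Phys. Rev. Lett. **97**, 053002 (2006), arXiv:quant-ph/0506117; Phys. Rev. B **76**, 035420 (2007).

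[2] A. V. Akimov *et al.*, Nature **450**, 402 (2007).

[3] X.-W. Chen, M. Agio, and V. Sandoghdar, Phys. Rev. Lett. **108**, 233001 (2012).

[4] R. Faggiani, J. Yang, and P. Lalanne, ACS Photonics **2**, 1739 (2015).

[5] Y. Yang, O. D. Miller, T. Christensen, J. D. Joannopoulos, and M. Soljačić, Nano Lett. **17**, 3238 (2017).

[6] A. Gulucu and E. O. Polat, arXiv:2604.14992 (2026). These values are for wavelengths of 675 and 845 nm.

[7] F. Wang and Y. R. Shen, Phys. Rev. Lett. **97**, 206806 (2006); S. I. Bozhevolnyi and J. B. Khurgin, Optica **3**, 1418 (2016).

[8] O. D. Miller *et al.*, Opt. Express **24**, 3329 (2016).

[9] O. D. Miller, "Fundamental limits to near-field optical response," arXiv:2304.07253 (2023).

[10] J. M. Wylie and J. E. Sipe, Phys. Rev. A **30**, 1185 (1984).

[11] F. Murat and L. Tartar, "H-convergence," in *Topics in the Mathematical Modelling of Composite Materials* (Birkhäuser, 1997); L. Tartar, *The General Theory of Homogenization* (Springer, 2009).

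[12] G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).

[13] Z. Jacob, L. V. Alekseyev, and E. Narimanov, Opt. Express **14**, 8247 (2006). For radial nanowires, see "Super-Planckian thermal emission from a hyperlens," arXiv:1406.1010.

[14] H. Wallén, H. Kettunen, and A. Sihvola, Radio Sci. **50**, 18 (2015); A.-S. Bonnet-Ben Dhia, L. Chesnel, and M. Rihani, arXiv:2010.08472.

[15] K. Li, M. I. Stockman, and D. J. Bergman, Phys. Rev. Lett. **91**, 227402 (2003). A circuit analogue of the logarithmic loss occurs in matching networks: E. N. Gilbert, IEEE Trans. Circuits Syst. **22**, 96 (1975); Y. Han and D. J. Perreault, IEEE Trans. Power Electron. **21**, 1484 (2006).

[16] A. Cialdea and V. Maz'ya, J. Math. Pures Appl. **84**, 1067 (2005); M. Dindoš and J. Pipher, Adv. Math. **341**, 255 (2019); A. Carbonaro and O. Dragičević, J. Eur. Math. Soc. **22**, 3175 (2020). Inequality (13) and its use to gain integrability come from these works.

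[17] D. J. Bergman, Phys. Rep. **43**, 377 (1978).

[18] N. Lindlein *et al.*, Laser Phys. **17**, 927 (2007).
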